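\documentclass[a4paper,11pt]{amsart}

\usepackage[top=3.3cm, bottom=3cm, left=2.5cm, right=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate,mathpazo,hyperref}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\infl}{infl}
\DeclareMathOperator{\catAm}{\mathsf{cat}_{\mathrm{Am}}}
\DeclareMathOperator{\htb}{\mathsf{ht}_b}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Am}{\mathrm{Am}}
\newcommand{\comp}{\mathrm{comp}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
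\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}
\setlength{\parindent}{0cm}
\setlength{\parskip}{3pt}

\title[Bounded cohomology does not detect amenable category]{Bounded cohomology does not detect the amenable category of aspherical manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The amenable category of a closed aspherical manifold is at least the largest degree in which the comparison map from bounded to ordinary cohomology is non-zero for some dual Banach module. Espinosa Baro and Mescher asked whether this bound is always attained. We show that equality fails in every dimension at least six, and that the two numbers can differ by a factor arbitrarily close to two. More precisely, every torus bundle over the $r$-th power of a closed oriented hyperbolic surface has amenable category $2r$, while the values of the bound on these bundles are exactly $r+1,\dots,2r$. We obtain further counterexamples among $2$-torus bundles over hyperbolic manifolds and among principal torus bundles.
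\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection*{Amenable covers and comparison maps}
An open subset of a space $X$ is \emph{amenable} if the fundamental group of each of its path components has amenable image in $\pi_1(X)$. The \emph{amenable category} $\catAm(X)$ is the least $n$ for which $X$ is covered by $n+1$ amenable open subsets. The classical obstruction to small amenable covers is M.~Gromov's vanishing theorem \cite{Gro82}, see also \cite{LS}: the comparison map $H^k_b(X;\RR)\to H^k(X;\RR)$ is zero for all $k>\catAm(X)$.

P.~Capovilla, C.~L\"oh and M.~Moraschini asked in \cite[Remark 3.16]{CLM} whether this is the only obstruction for closed aspherical manifolds. A positive answer would be an Eilenberg--Ganea theorem for amenable category, with bounded cohomology in the role of ordinary cohomology.

\medskip
\emph{Convention.} \enskip We use the reduced version of amenable category, as in \cite{EM}. It is smaller by one than the version in \cite{CLM}.

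\subsection*{Dual coefficient modules}
The cohomological dimension in the Eilenberg--Ganea theorem is defined using all coefficient modules, so one should not expect trivial coefficients to suffice. Indeed, A.~Espinosa Baro and S.~Mescher showed in \cite[Example 6.7]{EM} that a circle bundle with non-zero Euler class over a hyperbolic surface is a counterexample to the question above. They also showed that its amenable category is detected once dual Banach modules are allowed as coefficients. For a closed aspherical manifold $M$ with fundamental group $G$ we put
$$\htb(M):=\sup\{k\in\NN_0 \mid \comp^k_{V'}\colon H^k_b(G;V')\to H^k(G;V') \text{ is non-zero for some dual module } V'\}$$
and call this number the \emph{bounded height} of $M$. By \cite[Theorem 4.7 and Corollary 6.6]{EM} it is determined by a sequence of universal classes, the Johnson classes, and it satisfies $\htb(M)\leq\catAm(M)$. This led to the following repaired form of the question.

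\begin{question}[{\cite[Remark 6.8]{EM}}]
Does $\htb(M)=\catAm(M)$ hold for every closed aspherical manifold $M$?
\end{question}

Equality holds if $M$ has positive simplicial volume. Moreover, by B.~Johnson's characterization of amenability \cite{Johnson}, one side is zero if and only if the other one is.

\subsection*{Main results}
We answer the question in the negative, and we determine the exact extent of the failure for bundles over powers of a surface. By an \emph{amenable bundle} we mean a fibre bundle of closed manifolds whose fibre is connected and aspherical and has amenable fundamental group. Let $\Sigma$ be a closed oriented surface of genus at least two.

\begin{theorem*}[Theorem \ref{TheoremMain}]
Let $r\in\NN$.
\begin{enumerate}[a)]
\item Every amenable bundle $M\to\Sigma^r$ satisfies $\catAm(M)=2r$ and $r+1\leq\htb(M)\leq 2r$.
\item For every $h\in\{r+1,\dots,2r\}$ there is a smooth orientable torus bundle $M\to\Sigma^r$ with $\htb(M)=h$.
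\end{enumerate}
\end{theorem*}

In particular, there are closed aspherical manifolds of amenable category $2r$ for which all comparison maps with dual coefficients vanish in all degrees above $r+1$. The smallest counterexample in this family is a $2$-torus bundle over $\Sigma\times\Sigma$.

\begin{cor*}[Corollary \ref{CorDimensions}]
In every dimension at least six there is a closed oriented aspherical smooth manifold $M$ with $\catAm(M)=4$ and $\htb(M)=3$. Among closed oriented aspherical smooth manifolds, the difference $\catAm-\htb$ is unbounded and the ratio $\catAm/\htb$ comes arbitrarily close to $2$.
\end{cor*}

The failure does not depend on the base being a product. By a theorem of I.~Mineyev \cite{Mineyev}, every cohomology class of degree at least two of a hyperbolic group with Banach coefficients is bounded. Nevertheless, all such classes of top degree can be killed by a single $2$-torus bundle.

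\begin{theorem*}[Corollary \ref{CorHyperbolic}]
Every closed arithmetic hyperbolic manifold of simplest type and of dimension $n\geq4$ has a finite cover over which there is a $2$-torus bundle $M$ with $\catAm(M)=n$ and $\htb(M)<n$.
\end{theorem*}

The counterexamples above have monodromy of exponential growth. A different argument shows that this is not necessary either.

\begin{theorem*}[Theorem \ref{TheoremPrincipal}]
There is a principal circle bundle $E\to\Sigma\times\Sigma$ with $\catAm(E^3)=12$ and $\htb(E^3)\leq 11$.
\end{theorem*}

None of these gaps is caused by torsion. In all our examples the amenable category is detected by a power of the real Berstein class of \cite{EM}, see Remark \ref{RemarkBerstein}.

One special case of the question is not decided here, namely that of manifolds with $\catAm(M)=\dim M$. Through R.~Sauer's theorem \cite{Sauer}, this is the case related to Gromov's question on simplicial volume and Euler characteristic \cite[p.~232]{Gro93}. Our counterexamples satisfy $\catAm(M)\leq\dim M-2$.

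\subsection*{Methods and earlier work}
All bounded classes of an amenable bundle come from its base. We therefore need bundles on which every class of high degree of the base dies, for all Banach coefficients at once, while a class with coefficients in the group ring survives. We separate the two kinds of coefficients as follows. If $s$ is a group element of infinite order and $\lambda>1$, then $1-\lambda s$ is invertible on every Banach module, but not on the group ring. Using this, we show that all classes of high degree with Banach coefficients are divisible by one class $e$ of degree two with coefficients in a lattice. The torus bundle with Euler class $e$ then kills all of them.

Passing to the extension defined by a class in order to kill it is a standard device. T.~Goodwillie used it with an infinitely generated kernel to separate the category of a homomorphism from its cohomological dimension, see \cite[Section 5]{DK}. For a manifold the kernel has to be finitely generated, and this is where the restriction to Banach modules is needed. The survival of the class with group ring coefficients was observed by A.~Dranishnikov and N.~Kuanyshov \cite[Section 4]{DK}. The coefficient module $\ell^1$ in our lower bound is taken from \cite[Example 6.7]{EM}. The geometric series in Section \ref{SectionFurther} is a normed version of an argument from the theory of Bieri--Neumann--Strebel invariants, see \cite{BR}.

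\subsection*{Overview of the article}
Section \ref{SectionPrelim} reduces statements on the bounded height to statements on inflation maps. In Section \ref{SectionCat} we compute the amenable category of the bundles in question. The torus bundles over powers of $\Sigma$ are constructed in Section \ref{SectionUpper}. In Section \ref{SectionLower} we prove the matching lower bound and deduce the main theorem. Section \ref{SectionFurther} treats hyperbolic bases and principal bundles.

\subsection*{Notation and conventions}
All groups are discrete. A \emph{real $G$-module} is an $\RR[G]$-module. A \emph{normed} or \emph{Banach $G$-module} is a real normed or Banach space on which $G$ acts by linear isometries. A \emph{dual module} is the topological dual $V'$ of a normed $G$-module $V$. Tensor products are algebraic and carry the diagonal action. We write $U_G$ for the algebraic coinvariants of $U$. The (bounded) cohomology of an aspherical manifold is identified with that of its fundamental group.

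We fix the surface $\Sigma$ and put $S:=\pi_1(\Sigma)$. We choose $a,b\in S$ and a homomorphism from $S$ to a free group of rank two which maps $a,b$ to a basis. Then $F:=\langle a,b\rangle\leq S$ is free and is a retract of $S$. Finally, we put
$$\lambda:=\tfrac12(3+\sqrt5),\qquad \OO:=\ZZ[\lambda]\subset\RR.$$
The ring $\OO$ is a principal ideal domain with additive group $\ZZ^2$, and $\lambda$ is a unit of norm one.

\section{Bounded height and inflation maps}\label{SectionPrelim}

Throughout this section we consider an extension of groups
$$1\longrightarrow N\longrightarrow G\longrightarrow Q\longrightarrow 1$$
and denote its inflation maps by $\infl\colon H^k(Q;U)\to H^k(G;U)$.

\subsection{Vanishing and non-vanishing criteria}

\begin{lemma}\label{LemmaVanish}
Let $N$ be amenable and let $k\in\NN$. If $\infl\colon H^k(Q;U)\to H^k(G;U)$ is zero for every Banach $Q$-module $U$, then $\comp^k_{V'}=0$ for every dual $G$-module $V'$.
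\end{lemma}
\begin{proof}
The $G$-set $Q$ has amenable stabilizers. Hence $H^*_b(G;V')$ is computed by the complex of bounded $G$-maps $Q^{*+1}\to V'$, see \cite[Section 4.9]{Frigerio}. Such a map takes values in the Banach $Q$-module $U:=(V')^N$. So every class in $H^k_b(G;V')$ is obtained from a class in $H^k_b(Q;U)$ by inflation, followed by the inclusion $U\subset V'$. Both operations commute with comparison maps.
\end{proof}

\begin{lemma}\label{LemmaInject}
Assume that $N$ has a finite classifying space. Let $V$ be a real $Q$-module and let $k\in\NN$. If $H^i(Q;W\otimes V)=0$ for all $i\leq k-2$ and all finite-dimensional real $Q$-modules $W$, then $\infl\colon H^k(Q;V)\to H^k(G;V)$ is injective.
\end{lemma}
\begin{proof}
The Lyndon--Hochschild--Serre spectral sequence has $E_2^{p,q}=H^p(Q;H^q(N;\RR)\otimes V)$, and each $H^q(N;\RR)$ is finite-dimensional. The differentials with target in position $(k,0)$ start in positions $(p,q)$ with $p\leq k-2$, where all groups vanish.
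\end{proof}

\subsection{Torus bundles}

\begin{lemma}\label{LemmaBundle}
Let $B$ be a closed oriented aspherical smooth manifold with $\pi_1(B)=Q$. Let $A\cong\ZZ^q$ be a $Q$-module on which $Q$ acts with determinant one, and let $e\in H^2(Q;A)$. Then there is a smooth orientable $T^q$-bundle $M\to B$ such that $\infl(e)=0$ in $H^2(\pi_1(M);A)$.
\end{lemma}
\begin{proof}
Consider the flat bundle of tori over $B$ with fibre $(A\otimes\RR)/A$. The sheaf of smooth sections of the flat vector bundle with fibre $A\otimes\RR$ is fine, so the smooth torsors under the torus bundle are classified by $H^2(B;A)$. Let $M$ be the torsor corresponding to $e$. It is orientable by the assumption on the determinant. Its pullback along $M\to B$ has the diagonal section, so $e$ pulls back to zero on $M$.
\end{proof}

\section{The amenable category of amenable bundles}\label{SectionCat}

Let $E_{\Am}G$ denote a classifying space for the family of amenable subgroups of $G$. This is a $G$-CW complex with amenable stabilizers in which the fixed point set of every amenable subgroup is contractible. We use the following criterion from \cite[Proposition 7.5]{CLM}. If $X$ is a connected CW complex with fundamental group $G$, then $\catAm(X)\leq k$ if and only if the classifying map $\widetilde X\to E_{\Am}G$ is $G$-homotopic to a map into the $k$-skeleton.

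\begin{theorem}\label{TheoremCat}
Let $B=B_1\times\dots\times B_r$ be a product of closed connected oriented negatively curved manifolds of dimension at least two. Then every amenable bundle $M\to B$ satisfies $\catAm(M)=\dim B$.
\end{theorem}
\begin{proof}
Put $n:=\dim B$, $Q_i:=\pi_1(B_i)$, $Q:=\pi_1(B)$ and $G:=\pi_1(M)$, and triangulate each $B_i$. We use the usual model for $E_{\Am}Q_i$, cf.~\cite{JPL}. Choose one maximal cyclic subgroup $C\leq Q_i$ from each conjugacy class, together with a $C$-equivariant cellular map $\RR\to\widetilde B_i$. Let $Y_i$ be obtained from $\widetilde B_i$ by attaching $Q_i\times_C\mathrm{Cone}(\RR)$ along $Q_i\times_C\RR$ for each such $C$.

The complex $Y_i$ is contractible and of the same dimension as $B_i$, and the action is free away from the cone points. A non-trivial amenable subgroup of $Q_i$ is cyclic and lies in a unique maximal cyclic subgroup, and the latter is its own normalizer. Such a subgroup therefore fixes exactly one point of $Y_i$. Since the kernel of $G\to Q$ is amenable, it follows that
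$$Y:=Y_1\times\dots\times Y_r$$
is a model for $E_{\Am}G$. It has dimension $n$, so $\catAm(M)\leq n$.

The complex $Y$ contains $\widetilde B$, and the classifying map of $M$ is the composition $\widetilde M\to\widetilde B\subset Y$. Fix an oriented $n$-cell $\sigma$ of $\widetilde B$. Let $c$ be the equivariant cellular $n$-cochain on $Y$ with values in $\RR[Q]$ which sends $\sigma$ to $1$ and vanishes on all other orbits of cells. It is a cocycle for dimensional reasons. Its restriction to $\widetilde B$ defines a class $u\in H^n(Q;\RR[Q])$. This class is non-zero, since the augmentation maps it to a generator of $H^n(B;\RR)$.

For every finite-dimensional real $Q$-module $W$, the module $W\otimes\RR[Q]$ is free. By Poincar\'e duality its cohomology vanishes in all degrees below $n$. Lemma \ref{LemmaInject} thus shows that $\infl(u)\neq0$. Since $\infl(u)$ is the pullback of $[c]$ under the classifying map, this map cannot be deformed into the $(n-1)$-skeleton of $Y$.
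\end{proof}

\begin{remark}\label{RemarkBerstein}
The class $\infl(u)$ comes from the Adamson cohomology of $G$ relative to the amenable subgroups, with coefficients in a real module. By the universality statement in \cite[Section 2.3]{EM}, it is the image of $\omega^n_{\Am,\RR}$ under a change of coefficients, where $\omega_{\Am,\RR}$ is the real Berstein class. Hence $\omega^n_{\Am,\RR}\neq0$. The lower bound by Berstein classes from \cite[Proposition 5.3]{EM} is therefore sharp for all manifolds in this article.
\end{remark}

\section{Torus bundles over powers of a surface}\label{SectionUpper}

\subsection{A representation of the surface group}
We let $F$ act on $P:=\OO^2$ by
$$a\longmapsto\begin{pmatrix}1&0\\0&\lambda\end{pmatrix},\qquad b\longmapsto\begin{pmatrix}1&1\\0&\lambda\end{pmatrix},$$
and we view $P$ as an $S$-module through the retraction $S\to F$. The vector $(1,0)$ is invariant. This gives an exact sequence of $\OO[S]$-modules
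\begin{equation}\label{EqP}
0\longrightarrow\OO\longrightarrow P\longrightarrow\overline P\longrightarrow0,
\end{equation}
where $\overline P$ is free of rank one over $\OO$. On the other hand, $P$ has the basis
$$v_a:=(0,1),\quad v_b:=(1,\lambda-1),\qquad\text{with}\qquad av_a=\lambda v_a,\quad bv_b=\lambda v_b.$$
The whole construction rests on the fact that $P$ contains an invariant vector, although it is spanned by eigenvectors with eigenvalue $\lambda$.

In this section tensor products are taken over $\OO$, and real vector spaces are $\OO$-modules through the inclusion $\OO\subset\RR$.

\begin{definition}
A real $S$-module $U$ is \emph{tame} if $1-\lambda a$ and $1-\lambda b$ act bijectively on it. A real $S^r$-module is \emph{tame} if its restriction to each of the $r$ factors is tame.
\end{definition}

Every Banach module is tame, since $1-\lambda s=-\lambda s(1-\lambda^{-1}s^{-1})$ and $\|\lambda^{-1}s^{-1}\|<1$ for every group element $s$.

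\begin{lemma}\label{LemmaOneFactor}
If $U$ is a tame $S$-module and $A\in\{P,\overline P\}$, then $H^k(S;A\otimes U)=0$ for all $k\geq2$.
\end{lemma}
\begin{proof}
By Poincar\'e duality it suffices to show that $(A\otimes U)_S=0$, and it is enough to treat $A=P$. For $s\in\{a,b\}$ and $u\in U$ we have
$$v_s\otimes(1-\lambda s)u=(1-s)(v_s\otimes u).$$
Since $1-\lambda s$ is surjective, all of $v_s\otimes U$ maps to zero in the coinvariants. The subspaces $v_a\otimes U$ and $v_b\otimes U$ span $P\otimes U$.
\end{proof}

\begin{lemma}\label{LemmaManyFactors}
Let $0\leq j\leq r$ and let $A_1,\dots,A_j\in\{P,\overline P\}$. View $A:=A_1\otimes\dots\otimes A_j$ as an $S^r$-module, where the $i$-th factor of $S^r$ acts on $A_i$ for $i\leq j$ and the remaining factors act trivially. Then for every tame $S^r$-module $U$,
$$H^k(S^r;A\otimes U)=0\qquad\forall k>2r-j.$$
\end{lemma}
\begin{proof}
We argue by induction on $j$. The case $j=0$ holds since $\Sigma^r$ has dimension $2r$. For $j\geq1$ write $S^r=S\times S^{r-1}$ and $A=A_1\otimes A'$, and put
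$$U_q:=H^q(S^{r-1};A'\otimes U).$$
By induction, $U_q=0$ for $q>2r-j-1$. The first factor $S$ acts on $U_q$ through its action on $U$. The elements $1-\lambda a$ and $1-\lambda b$ of its group ring are automorphisms of the $S^{r-1}$-module $A'\otimes U$, so $U_q$ is tame. The spectral sequence of the product has $E_2^{p,q}=H^p(S;A_1\otimes U_q)$, which vanishes for $p\geq2$ by Lemma \ref{LemmaOneFactor}. Thus $E_2^{p,q}=0$ whenever $p+q>2r-j$.
\end{proof}

\subsection{Construction of the bundles}
Fix $j\in\NN$. Let $K^*$ be the tensor product of $j$ copies of the cochain complex $P\to\overline P$, seen as a complex of $S^j$-modules in degrees $0,\dots,j$. The sequence \eqref{EqP} splits over $\OO$, so $K^*$ is a resolution of the trivial module $\OO$ which is split exact over $\OO$. Let $R$ be the image and $L$ the cokernel of $K^0\to K^1$. We obtain $\OO$-split exact sequences of $S^j$-modules
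\begin{equation}\label{EqTwoSeq}
0\to\OO\to K^0\to R\to0,\qquad 0\to R\to K^1\to L\to0.
\end{equation}
The $\OO$-module $L$ is free of rank $j2^{j-1}-2^j+1$. Applying $\Hom_\OO(L,-)$ to \eqref{EqTwoSeq} and composing the two connecting homomorphisms, we define
$$e_j:=\delta\delta(\id_L)\in H^2(S^j;L^*),\qquad\text{where } L^*:=\Hom_\OO(L,\OO).$$
Elements of $S^j$ act on $K^0$ and $K^1$ with $\OO$-determinants that are powers of $\lambda$, and the same follows for $L$ and $L^*$. As $\lambda$ has norm one, their determinants over $\ZZ$ are equal to one.

\begin{definition}
We let $M_j\to\Sigma^j$ be the torus bundle associated with $e_j$ by Lemma \ref{LemmaBundle}. Its fibre has dimension $(j-2)2^j+2$.
\end{definition}

\begin{example}
For $j=1$ we have $L=0$ and $M_1=\Sigma$. For $j=2$ we have $L\cong\overline P\otimes\overline P$, so $M_2$ is a $2$-torus bundle over $\Sigma\times\Sigma$. In a suitable basis its monodromy consists of the powers of $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$. Up to sign, its Euler class is the cross product of two copies of the extension class of \eqref{EqP}.
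\end{example}

\begin{theorem}\label{TheoremUpper}
Let $1\leq j\leq r$, let $M:=M_j\times\Sigma^{r-j}$ and let $G:=\pi_1(M)$. Then
$$\infl\colon H^k(S^r;U)\to H^k(G;U)$$
is zero for all $k\geq2r-j+2$ and all Banach $S^r$-modules $U$. In particular, $\htb(M)\leq2r-j+1$.
\end{theorem}
\begin{proof}
We pull back \eqref{EqTwoSeq} and $e_j$ to $Q:=S^r$. The sequences \eqref{EqTwoSeq} remain exact after tensoring with $U$, so there are exact sequences
\begin{align*}
H^{k-1}(Q;R\otimes U)&\stackrel{\delta}{\longrightarrow}H^k(Q;U)\longrightarrow H^k(Q;K^0\otimes U),\\
H^{k-2}(Q;L\otimes U)&\stackrel{\delta}{\longrightarrow}H^{k-1}(Q;R\otimes U)\longrightarrow H^{k-1}(Q;K^1\otimes U).
\end{align*}
The modules $K^0$ and $K^1$ are direct sums of modules as in Lemma \ref{LemmaManyFactors}. Since $k-1>2r-j$, both groups on the right vanish. Thus every $u\in H^k(Q;U)$ has the form $u=\delta\delta(w)$ with $w\in H^{k-2}(Q;L\otimes U)$.

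The evaluation pairing $\Hom_\OO(L,A)\times(L\otimes U)\to A\otimes U$ is natural in $A$. We form cup products with respect to it. Since cup products are compatible with connecting homomorphisms, see \cite[V.3.3]{Brown}, we get
$$u=\delta\delta(\id_L\cup\, w)=\delta\delta(\id_L)\cup w=e_j\cup w.$$
By construction $\infl(e_j)=0$, and hence $\infl(u)=0$. The last claim follows from Lemma \ref{LemmaVanish}.
\end{proof}

\section{A lower bound on the bounded height}\label{SectionLower}

In this section we exhibit a bounded class of degree $r+1$ on $\Sigma^r$ which survives in every amenable bundle. By Lemma \ref{LemmaInject}, we need a dual module whose cohomology vanishes in low degrees after twisting with an arbitrary finite-dimensional representation. Tensor products are now taken over $\RR$.

\subsection{A twisted spectral gap}
Given a Banach space $X$, we let $\ell^1(S;X)$ be the space of summable functions $S\to X$. Since $F$ is non-amenable and acts freely on $S$, there is $\varepsilon_0>0$ with
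\begin{equation}\label{EqReiter}
\|a\varphi-\varphi\|+\|b\varphi-\varphi\|\geq\varepsilon_0\|\varphi\|\qquad\forall\varphi\in\ell^1(S).
\end{equation}
The next lemma extends this inequality to certain actions which need not be bounded.

\begin{lemma}\label{LemmaGap}
Let $\mathcal A$ be a finite-dimensional unital algebra of bounded operators on a Banach space $X$ and let $\rho\colon F\to\mathcal A^\times$ be a homomorphism. Let $F$ act on $\ell^1(S;X)$ by $(gf)(y)=\rho(g)f(g^{-1}y)$. Then there is $\varepsilon>0$ with
$$\|af-f\|+\|bf-f\|\geq\varepsilon\|f\|\qquad\forall f\in\ell^1(S;X).$$
\end{lemma}
\begin{proof}
Otherwise there are unit vectors $f_n$ with $\|gf_n-f_n\|\to0$ for $g\in\{a,b\}$. Let $\mathcal A$ act pointwise on $\ell^1(S;X)$. After passing to a subsequence, the limit
$$p(\theta):=\lim_{n\to\infty}\|\theta f_n\|$$
exists for all $\theta\in\mathcal A$. It is a seminorm with $p(1)=1$. For $g\in\{a,b\}$ the function $\theta(gf_n)$ is a translate of $\theta\rho(g)f_n$, so $p(\theta\rho(g))=p(\theta)$.

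Let $\mathcal A_0$ be the null space of $p$ and let $\theta_1,\dots,\theta_d$ be a basis of it. Choose a linear complement $\mathcal A_1$ of $\mathcal A_0$ and let $\mathcal B:=\{\theta\in\mathcal A_1\mid p(\theta)\leq1\}$, which is compact. We define $\varphi_n\in\ell^1(S)$ by
$$\varphi_n(y):=\max_{\theta\in\mathcal B}\|\theta f_n(y)\|.$$
Since $\mathcal B$ contains an element with $p(\theta)=1$, we have $\liminf_n\|\varphi_n\|\geq1$.

Fix $g\in\{a,b\}$. Right multiplication by $\rho(g)$ induces an isometry of $\mathcal A/\mathcal A_0$. So there is a bijection $\theta\mapsto\theta'$ of $\mathcal B$ with $\theta\rho(g)-\theta'\in\mathcal A_0$, and these differences form a bounded set. We have
$$\theta'f_n(g^{-1}y)-\theta f_n(y)=\theta\big((gf_n-f_n)(y)\big)-(\theta\rho(g)-\theta')f_n(g^{-1}y).$$
Hence there is a constant $C$, independent of $n$ and $y$, such that
$$|\varphi_n(g^{-1}y)-\varphi_n(y)|\leq C\|(gf_n-f_n)(y)\|+C\sum_{i=1}^d\|\theta_if_n(g^{-1}y)\|.$$
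Summing over $y$ gives $\|g\varphi_n-\varphi_n\|\to0$, which contradicts \eqref{EqReiter}.
\end{proof}

\subsection{Products of free groups}
Let $J(X)\subset\ell^1(S;X)$ be the closed subspace of functions with sum zero. As a Banach space it is isomorphic to $\ell^1(S\setminus\{1\};X)$, naturally in $X$. We define Banach $S^k$-modules by
$$V_0:=\RR,\qquad V_k:=J(V_{k-1}),$$
where $S^{k-1}$ acts on the values and the last factor acts by translations. Johnson's bounded cocycle $(g_0,g_1)\mapsto\delta_{g_1}-\delta_{g_0}$ defines a class $\gamma\in H^1_b(S;V_1)$, and we obtain cross products $\gamma^{\times k}\in H^k_b(S^k;V_k)$.

We call a complex of Banach spaces \emph{strict} if all its differentials have closed range. If $D$ is strict, then the open mapping and closed range theorems show that $\ell^1(S;D)$, $J(D)$ and the bidual $D''$ are strict, with cohomology $\ell^1(S;H^*(D))$, $J(H^*(D))$ and $H^*(D)''$, respectively. We compute the cohomology of $F^k$ using the cellular cochain complex $C^*(F^k;-)$ of a product of $k$ wedges of two circles.

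\begin{lemma}\label{LemmaFree}
Let $k\in\NN_0$.
\begin{enumerate}[a)]
\item For every finite-dimensional real $F^k$-module $W$, the complex $C^*(F^k;W\otimes V_k)$ is strict and its cohomology is concentrated in degree $k$.
\item The image of $\gamma^{\times k}$ in $H^k(F^k;V_k)$ is non-zero.
\end{enumerate}
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial.
\begin{enumerate}[a)]
\item Write $F^k=F^{k-1}\times F$ and put $D:=C^*(F^{k-1};W\otimes V_{k-1})$. By induction, $D$ is strict and its only cohomology is the Banach space $X:=H^{k-1}(D)$. The image of the last factor $F$ spans a subalgebra of $\End(W)$ which commutes with $F^{k-1}$. This finite-dimensional algebra therefore acts on $D$ and on $X$ by bounded operators.

The complex $C^*(F^k;W\otimes V_k)$ is the total complex of the map $J(D)\to J(D)^2$ given by $f\mapsto(af-f,bf-f)$. The quotient map from the top degree of $D$ onto $X$ induces a continuous quasi-isomorphism from this total complex to
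$$J(X)\longrightarrow J(X)^2,\qquad f\longmapsto(af-f,bf-f),$$
placed in degrees $k-1$ and $k$. By Lemma \ref{LemmaGap}, this map is injective with closed range. So the total complex is exact in degrees below $k$. Its coboundaries in degree $k$ form the preimage of a closed subspace, so it is strict.

\item Take $W=\RR$ in a). Under the isomorphism $H^k(F^k;V_k)\cong H^1(F;J(X))$, the class $\gamma^{\times k}$ is represented, up to sign, by $g\mapsto(\delta_g-\delta_1)\xi$. Here $\xi\in X$ is the class of $\gamma^{\times(k-1)}$, which is non-zero by induction. A bounded functional on $X$ with value $1$ on $\xi$ maps this cocycle to the $V_1$-valued cocycle $g\mapsto\delta_g-\delta_1$. If the latter were the coboundary of some $f\in V_1$, then $\delta_1-f$ would be an $F$-invariant element of $\ell^1(S)$ with sum one. This is impossible since $F$ is infinite. \qedhere
\end{enumerate}
\end{proof}

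\subsection{Proof of the main theorem}

\begin{prop}\label{PropLower}
Let $r\in\NN$ and let $M\to\Sigma^r$ be an amenable bundle. Then $\comp^{r+1}_V\neq0$ for some dual $\pi_1(M)$-module $V$.
\end{prop}
\begin{proof}
Put $V:=\ell^1(S;V_{r-1}'')$. This is a Banach module over $Q:=S^{r-1}\times S$, where the last factor acts by translations. It is the dual of $c_0(S;V_{r-1}')$.

Choose a hyperbolic metric on $\Sigma$, a point $o\in\widetilde\Sigma$ and a fundamental polygon $\Pi\subset\widetilde\Sigma$. For $g_0,g_1,g_2,y\in S$, let $\mathrm{ar}(g_0,g_1,g_2)(y)$ be the signed area of the intersection of $y\Pi$ with the geodesic triangle spanned by $g_0o,g_1o,g_2o$. This defines an equivariant cocycle with values in $\ell^1(S)$, of norm at most $\pi$. Summation over $y$ maps it to a cocycle representing the area class $\omega\neq0$ in $H^2(S;\RR)$. Using the inclusion $V_{r-1}\subset V_{r-1}''$, we put
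$$u:=\gamma^{\times(r-1)}\times[\mathrm{ar}]\in H^{r+1}_b(Q;V).$$

Let $Q_0:=F^{r-1}\times S$ and let $u_0\in H^{r+1}(Q_0;V)$ be the image of $u$. Summation $V\to V_{r-1}''$ maps $u_0$ to
$$\gamma^{\times(r-1)}\times\omega\in H^{r-1}(F^{r-1};V_{r-1}'')\otimes H^2(S;\RR).$$
By Lemma \ref{LemmaFree}.a), the group $H^{r-1}(F^{r-1};V_{r-1}'')$ is the bidual of $H^{r-1}(F^{r-1};V_{r-1})$. So Lemma \ref{LemmaFree}.b) shows that $u_0\neq0$.

Let $W$ be a finite-dimensional real $Q_0$-module and put $X:=H^{r-1}(F^{r-1};W\otimes V_{r-1})$. By Lemma \ref{LemmaFree}.a), the cohomology $H^*(F^{r-1};W\otimes V)$ is concentrated in degree $r-1$, where it equals $\ell^1(S;X'')$. The last factor $S$ acts on this space by translations combined with its action on $W$. By Lemma \ref{LemmaGap}, there are no non-zero invariant vectors. The spectral sequence of the product $Q_0$ now gives
$$H^i(Q_0;W\otimes V)=0\qquad\forall i\leq r-1.$$
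Let $G_0$ be the preimage of $Q_0$ in $\pi_1(M)$. By Lemma \ref{LemmaInject}, the inflation of $u_0$ to $G_0$ is non-zero. It is the restriction to $G_0$ of $\comp^{r+1}_V(\infl(u))$, so this class is non-zero as well.
\end{proof}

\begin{theorem}\label{TheoremMain}
Let $r\in\NN$.
\begin{enumerate}[a)]
\item Every amenable bundle $M\to\Sigma^r$ satisfies $\catAm(M)=2r$ and $r+1\leq\htb(M)\leq2r$.
\item For $1\leq j\leq r$, the smooth orientable torus bundle $M_j\times\Sigma^{r-j}\to\Sigma^r$ has bounded height $2r-j+1$. In particular, all values allowed by a) occur.
\end{enumerate}
\end{theorem}
\begin{proof}
\begin{enumerate}[a)]
\item The amenable category is computed in Theorem \ref{TheoremCat}, and the lower bound is Proposition \ref{PropLower}. The upper bound follows from Lemma \ref{LemmaVanish}, since the cohomology of $S^r$ vanishes above degree $2r$.
\item The upper bound is Theorem \ref{TheoremUpper}. By Proposition \ref{PropLower}, there is a bounded class of degree $j+1$ on $M_j$, with dual coefficients, which is non-zero in ordinary cohomology. Take its cross product with the bounded area classes of the remaining $r-j$ surfaces. The result has degree $2r-j+1$, and it is non-zero in ordinary cohomology by the K\"unneth formula. \qedhere
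\end{enumerate}
\end{proof}

\begin{corollary}\label{CorDimensions}
For every $d\geq6$ there is a closed oriented aspherical smooth $d$-manifold $M$ with $\catAm(M)=4$ and $\htb(M)=3$. Moreover, $\catAm(M_r)=2r$ and $\htb(M_r)=r+1$ for all $r\in\NN$.
\end{corollary}
\begin{proof}
The second claim is the case $j=r$ of Theorem \ref{TheoremMain}. For the first one take $M:=M_2\times T^{d-6}$, which is a torus bundle over $\Sigma^2$. By Theorem \ref{TheoremMain}.a) we have $\catAm(M)=4$ and $\htb(M)\geq3$. The inflation maps of $M$ factor through those of $M_2$, so Theorem \ref{TheoremUpper} and Lemma \ref{LemmaVanish} give $\htb(M)\leq3$.
\end{proof}

\section{Hyperbolic bases and principal bundles}\label{SectionFurther}

\subsection{Summable cycles from algebraic fibrations}
A group $H$ \emph{fibres algebraically} if there is an epimorphism $x\colon H\to\ZZ$ with finitely generated kernel. Given such an $x$ and $\mu>0$, we let $\RR_\mu$ denote $\RR$ with the action of $g\in H$ by $\mu^{x(g)}$. If $\mu$ is a power of $\lambda$, we define $\OO_\mu\subset\RR_\mu$ in the same way.

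\begin{prop}\label{PropCap}
Let $H$ be finitely presented and let $x\colon H\to\ZZ$ be an epimorphism with finitely generated kernel. Then there is $\kappa\geq1$ such that
$$e\cap-\colon H_2(H;\RR_{1/\mu}\otimes U)\longrightarrow H_0(H;U)=U_H$$
is surjective for all $\mu>\kappa$, all non-zero $e\in H^2(H;\RR_\mu)$ and all Banach $H$-modules $U$.
\end{prop}
\begin{proof}
Let $n_1,\dots,n_m$ generate $N:=\ker x$, let $t\in H$ satisfy $x(t)=1$, and put $\mathcal S:=\{t,n_1,\dots,n_m\}$. Choose a resolution $C_*$ of $\ZZ$ by free right $\ZZ[H]$-modules with the following properties: $C_0=\ZZ[H]$, the module $C_1$ has a basis $(\epsilon_s)_{s\in\mathcal S}$ with $\partial\epsilon_s=s-1$, and $C_2$ has finite rank $\ell$.

Write $tn_it^{-1}-1=\sum_k(n_k-1)c_{ki}$ with $c_{ki}\in\ZZ[N]$. We define endomorphisms $\phi_0$ of $C_0$ and $\phi_1$ of $C_1$ by
$$\phi_0(1):=t,\qquad\phi_1(\epsilon_t):=\epsilon_tt,\qquad\phi_1(\epsilon_{n_i}):=\sum_k\epsilon_{n_k}c_{ki}t.$$
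Then $\partial\phi_1=\phi_0\partial$, and $\phi_0$ preserves the augmentation. By exactness there are module maps $h_0\colon C_0\to C_1$ and $h_1\colon C_1\to C_2$ with
$$1-\phi_0=\partial h_0,\qquad1-\phi_1=\partial h_1+h_0\partial.$$
All matrix entries of $\phi_0$ and $\phi_1$ are supported on the coset $Nt$. Let $\kappa$ be the sum of the $\ell^1$-norms of these entries and let $\mu>\kappa$.

Using the bases, we identify the chain groups with coefficients in $\RR_{1/\mu}\otimes U$ with finite sums of copies of $U$. A matrix over $\ZZ[H]$ then acts with each $g\in H$ replaced by $\mu^{-x(g)}g$. Hence $\phi_0$ and $\phi_1$ act with norm at most $\kappa/\mu<1$. For any $2$-chain $w$, the chain $y:=(1-\phi_1)^{-1}\partial w$ satisfies $\partial y=(1-\phi_0)^{-1}\partial\partial w=0$, and thus $\partial h_1y=(1-\phi_1)y=\partial w$. It follows that
$$Z(w):=w-\sum_{i=0}^\infty h_1\phi_1^i\,\partial w$$
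is a cycle, and that $Z(w)=w$ if $w$ is a cycle.

Represent $e$ by a cocycle with values $e_1,\dots,e_\ell\in\RR$ on the basis of $C_2$. Up to a universal sign, the cap product with $e$ sends a cycle $(u_1,\dots,u_\ell)\in U^\ell$ to the class of $\sum_ke_ku_k$ in $U_H$. The Kronecker pairing between $H^2(H;\RR_\mu)$ and $H_2(H;\RR_{1/\mu})$ is perfect. So there is a cycle $c\in\RR^\ell$ with coefficients in $\RR_{1/\mu}$ such that $\sum_ke_kc_k=1$. For $u\in U$ put $cu:=(c_1u,\dots,c_\ell u)$. Expanding the series, we find that $e\cap Z(cu)$ is, up to that sign, the class of
$$\sum_{g\in H}\alpha_g\,gu,$$
where $\alpha\in\ell^1(H)$ does not depend on $U$ or $u$. Taking $U=\RR$ shows that $\sum_g\alpha_g=1$. The contribution of the $i$-th term of the series to $\alpha$ has norm $O((\kappa/\mu)^i)$ and is supported in a ball of radius $O(i+1)$ for the word length $|\cdot|$ defined by $\mathcal S$. Therefore $\sum_g|\alpha_g||g|<\infty$.

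By telescoping along a shortest word for $g$, we can write $gu-u=\sum_{s\in\mathcal S}(s-1)u_{g,s}$ with $\sum_s\|u_{g,s}\|\leq|g|\,\|u\|$. The series $u_s:=\sum_g\alpha_gu_{g,s}$ then converge in $U$, and
$$\sum_{g\in H}\alpha_g\,gu-u=\sum_{s\in\mathcal S}(s-1)u_s.$$
Thus the class of $u$ in $U_H$ lies in the image of the cap product with $e$.
\end{proof}

\subsection{Torus bundles over hyperbolic manifolds}

\begin{theorem}\label{TheoremNegative}
Let $B$ be a closed connected oriented negatively curved $n$-manifold. Assume that $\pi_1(B)$ retracts onto a subgroup $H$ which fibres algebraically and is the fundamental group of a closed oriented aspherical $4$-manifold of positive Euler characteristic. Then there is a smooth orientable $2$-torus bundle $M\to B$ with
$$\catAm(M)=n\qquad\text{and}\qquad\htb(M)\leq n-1.$$
\end{theorem}
\begin{proof}
Let $\kappa$ be given by Proposition \ref{PropCap} and let $\mu>\kappa$ be a power of $\lambda$. Since $\mu\neq1$, the group $H^0(H;\RR_\mu)$ vanishes, and so does $H^4(H;\RR_\mu)$ by Poincar\'e duality. The Euler characteristic is positive, so $H^2(H;\RR_\mu)\neq0$. As $\RR$ is flat over $\OO$, we have $H^2(H;\RR_\mu)\cong H^2(H;\OO_\mu)\otimes_\OO\RR$. Hence some class in $H^2(H;\OO_\mu)$ has non-zero image in $H^2(H;\RR_\mu)$.

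Pull back this class and the modules $\OO_\mu$, $\RR_\mu$ and $\RR_{1/\mu}$ to $Q:=\pi_1(B)$ along the retraction, and call the resulting class $e$. Let $M\to B$ be the $2$-torus bundle associated with $e$ by Lemma \ref{LemmaBundle}. Then $\catAm(M)=n$ by Theorem \ref{TheoremCat}.

Let $U$ be a Banach $Q$-module. Since $U_H\to U_Q$ is surjective, Proposition \ref{PropCap} and naturality show that $e\cap-\colon H_2(Q;\RR_{1/\mu}\otimes U)\to U_Q$ is surjective. By Poincar\'e duality, so is
$$e\cup-\colon H^{n-2}(Q;\RR_{1/\mu}\otimes U)\longrightarrow H^n(Q;U).$$
As $\infl(e)=0$, the inflation map vanishes on $H^n(Q;U)$. In higher degrees the cohomology of $Q$ is zero, so the claim follows from Lemma \ref{LemmaVanish}.
\end{proof}

\begin{corollary}\label{CorHyperbolic}
Every closed arithmetic hyperbolic manifold of simplest type and of dimension $n\geq4$ has a finite cover over which there is a $2$-torus bundle $M$ with $\catAm(M)=n$ and $\htb(M)<n$.
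\end{corollary}
\begin{proof}
The fundamental group $\Gamma$ is virtually compact special \cite{BHW}. After passing to a finite cover, we may assume that it is compact special and that the manifold is orientable. Restricting the defining quadratic form to a subspace of signature $(4,1)$ gives a quasiconvex subgroup of $\Gamma$ which is the fundamental group of a closed hyperbolic $4$-manifold.

This subgroup is virtually residually finite rationally solvable \cite{Agol}, and its first $L^2$-Betti number vanishes \cite{Dodziuk}. By D.~Kielak's theorem \cite{Kielak}, every infinite finitely generated group with these two properties has a finite-index subgroup which fibres algebraically. Let $H$ be such a subgroup, chosen so that the corresponding $4$-manifold is orientable. Its Euler characteristic is positive by the Gauss--Bonnet theorem. Quasiconvex subgroups of compact special hyperbolic groups are virtual retracts \cite{HW}, so Theorem \ref{TheoremNegative} applies to a finite cover.
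\end{proof}

\subsection{The cube of a circle bundle}
Let $x\in H^1(\Sigma;\ZZ)$ satisfy $x(a)=1$, and let $E\to\Sigma\times\Sigma$ be the principal circle bundle with Euler class $x\times x$.

\begin{theorem}\label{TheoremPrincipal}
The principal $T^3$-bundle $E^3\to\Sigma^6$ satisfies $\catAm(E^3)=12$ and $\htb(E^3)\leq11$.
\end{theorem}
\begin{proof}
The first claim is a case of Theorem \ref{TheoremCat}. Put $Q:=S^6$ and $G:=\pi_1(E^3)$, and let $U$ be a Banach $Q$-module. By Lemma \ref{LemmaVanish}, it suffices to show that the inflation map vanishes on $H^{12}(Q;U)$. Under Poincar\'e duality this map becomes
$$U_Q\longrightarrow H_3(G;U),\qquad[u]\longmapsto[T^3]\otimes u,$$
where $[T^3]$ is the class of the fibre.

The preimage of $\langle a\rangle\times\langle a\rangle$ in $\pi_1(E)$ is the Heisenberg group
$$\mathcal H=\langle g,h,z\mid[g,h]=z,\ [g,z]=[h,z]=1\rangle,$$
where $z$ is represented by the fibre. Each $u\in U$ defines an $\mathcal H^3$-map $\ell^1(\ZZ^6)\to U$ with $\delta_0\mapsto u$. So it suffices to show that $[T^3]\otimes\delta_0$ vanishes in $H_3(\mathcal H^3;\ell^1(\ZZ^6))$. Let $Y$ be the $\ZZ^2$-cover of the presentation complex of $\mathcal H$, and let $z_p$ be the lift of the loop $z$ at the vertex $p\in\ZZ^2$. We will show that the cycle $z_0^{\times3}$ bounds a summable cellular chain in $Y^3$, which proves the claim.

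The complex $Y$ contains the square grid on $\ZZ^2$. Let $\square_p$ be the boundary of the unit square at $p$. The $2$-cells of $Y$ have boundaries $\square_p-z_p$, or $z_{p'}-z_p$ for adjacent vertices $p$ and $p'$. For $m\in\NN$ put
$$\zeta_m:=\frac1{m^2}\sum_{p\in\{0,\dots,m-1\}^2}\square_p.$$
The interior edges cancel, so $\|\zeta_m\|_1=4/m$. For each $p$ in this sum, $z_0-\square_p$ bounds a chain of norm at most $2m$. Hence $z_0-\zeta_m$ bounds a chain of norm at most $2m$, and $\zeta_m-\zeta_{2m}$ bounds a chain of norm at most $6m$. Changing one factor at a time, we see that $\zeta_m^{\times3}-\zeta_{2m}^{\times3}$ bounds a chain in $Y^3$ of norm at most
$$3\cdot6m\cdot(4/m)^2=288/m.$$
These bounds are summable over $m=1,2,4,8,\dots$, and $\zeta_m^{\times3}\to0$ in the $\ell^1$-norm. The boundary operator is continuous, so $\zeta_1^{\times3}$ bounds a summable chain. Finally, $z_0^{\times3}-\zeta_1^{\times3}$ bounds a finite chain.
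\end{proof}

By Theorem \ref{TheoremMain}.a), the ratio of the two invariants stays below two for all amenable bundles over powers of $\Sigma$. We do not know whether this reflects a general fact.

\begin{question}
Does $\catAm(M)\leq2\htb(M)$ hold for every closed aspherical manifold $M$?
\end{question}

\end{document}
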